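\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Radial measures of pseudo-cones:\\ existence, uniqueness and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\D}{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Schneider proved that for $q<0$ every nonzero finite measure on the appropriate spherical domain is the $q$th dual curvature measure of a $C$-pseudo-cone. We show that the solution is unique and depends on the measure H\"older continuously, from total variation to a weighted symmetric difference metric. The optimal exponent is $\frac12\big(1+(1+|q|)^{-1/2}\big)$, for every cone in every dimension. We also treat general $F$-radial measures. We show that their existence problem is governed by a critical mass, characterize the functions $F$ for which it is always solvable, and give a sharp condition for uniqueness.\\[2mm]
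{\em Keywords:} pseudo-cone, radial measure, dual curvature measure, Minkowski type theorem, displacement convexity, stability\\[1mm]
2020 Mathematics Subject Classification: 52A20, 52A40, 49Q22
\end{abstract}

\section{Introduction}\label{sec1}

A Minkowski type problem consists of three questions about a measure attached to a convex set. Which measures occur? Does the measure determine the set? If two such measures are close, how close are the sets? For the surface area measure of convex bodies, all three are treated in \cite[Chap.~8]{Sch14}. Huang, Lutwak, Yang and Zhang \cite{HLYZ16} introduced the dual curvature measures, for which Zhao \cite{Zha17} proved existence and uniqueness when the index is negative. Zhu, Xing and Ye \cite{ZXY} replaced the power of the radial function in their definition by a more general function, and obtained solutions up to a constant factor.

The moment measure of a convex function $\psi$ is the image of $e^{-\psi(x)}\D x$ under $\nabla\psi$. Here existence and uniqueness are due to Cordero-Erausquin and Klartag \cite{CK15}, and Klartag \cite{Kla} treated negative powers in place of the exponential function. Santambrogio \cite{San16} and Huynh and Santambrogio \cite{HS} gave proofs based on McCann's displacement convexity \cite{McC97}. Stability estimates were found by Machado and Ramos \cite{MR} and by Bonnet and Rubinstein \cite{BR}.

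Schneider \cite{Sch26} introduced a counterpart for pseudo-cones, the $F$-radial measures. He solved their existence problem when $F$ is a negative power, in which case they are dual curvature measures. He left open the existence problem for other $F$, and the uniqueness problem even for powers. We treat these two problems in Theorems \ref{T1} and \ref{T2}. In Theorem \ref{T3} we return to negative powers and answer the third question with the optimal exponent. The results of \cite{Sch26} are not used in the proofs.

\section{The Minkowski problem for radial measures}\label{sec2}

Let $n\ge2$, and let $C\subset\R^n$ be a pointed closed convex cone with interior points. With its dual cone $C^\circ=\{x:\langle x,y\rangle\le0\ \forall y\in C\}$ we put
$$\Omega_C:=\Sn\cap{\rm int}\,C,\qquad \Omega_{C^\circ}:=\Sn\cap{\rm int}\,C^\circ,\qquad \Omega^*:={\rm cl}\,\Omega_{C^\circ}.$$
Spherical Lebesgue measure is denoted by $\sigma$, or by $\D v$ in integrals. Measures are Borel measures, and $|\mu|$ is the total mass of $\mu$.

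The set $ps(C)$ of {\em $C$-pseudo-cones} consists of the nonempty closed convex sets $K\subset C$ with $o\notin K$ and $K+C=K$. For such $K$, let $b(K)$ be its distance from $o$, and let
$$\rho_K(v):=\min\{r>0:rv\in K\},\qquad \overline h_K(u):=\inf\{|\langle x,u\rangle|:x\in K\}$$
for $v\in\Omega_C$ and $u\in\Omega^*$. We write $K_j\to K$ if $\rho_{K_j}\to\rho_K$ pointwise. For almost all $v\in\Omega_C$, the set $K$ has just one outer unit normal vector at $\rho_K(v)v$, denoted by $\alpha_K(v)\in\Omega^*$.

Let $F:(0,\infty)\to(0,\infty)$ be continuous and bounded on $[1,\infty)$, and assume that
$$G(r):=\int_r^\infty F(x)\,\frac{\D x}{x}<\infty.$$
This is the setting of \cite{Sch26}, except that we exclude zeros of $F$ and normalize $G$ to vanish at infinity. The {\em $F$-radial measure} of $K$ is
$$\mu_{F,K}:=(\alpha_K)_\sharp\big((F\circ\rho_K)\,\sigma\big),$$
and a measure on $\Omega^*$ is called {\em $F$-radial} if it is of this form. For a probability measure $\varphi$ on $\Omega^*$ we define the critical mass
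$$m^*(\varphi):=\sup\{m\ge0: m\varphi\le\mu_{F,L}\mbox{ for some }L\in ps(C)\}.$$
Further, let $\Delta:=\sup_{r>0}\,(G(r)-G(2r))\in(0,\infty]$.

\begin{theorem}\label{T1}
Let $\varphi$ be a probability measure on $\Omega^*$.
\begin{enumerate}
\item[\rm(a)] The measure $m\varphi$ is $F$-radial for $0<m<m^*(\varphi)$, and not for $m>m^*(\varphi)$.
\item[\rm(b)] We have $m^*(\varphi)\ge c\Delta$, where $c>0$ depends only on $C$. All nonzero finite measures on $\Omega^*$ are $F$-radial if and only if $\Delta=\infty$.
\item[\rm(c)] If $F$ is strictly decreasing, then a measure $\mu$ on $\Omega^*$ is $F$-radial if and only if $0<|\mu|<F(0+)\sigma(\Omega_C)$.
\item[\rm(d)] If $F(0+)=0$, then $m^*(\varphi)<\infty$, and $m\varphi$ is $F$-radial if and only if $0<m\le m^*(\varphi)$.
\end{enumerate}
\end{theorem}

Schneider's existence theorem is the case $G(r)=r^q$, $q<0$, of (b). His other example, $G(r)=e^{-r}$, falls under (d).

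The negative powers are obtained from any one of them by the substitutions $r\mapsto r^\lambda$, $\lambda>0$. We determine all families of this kind for which uniqueness holds. Put $F_\lambda(r):=F(r^\lambda)$.

\begin{theorem}\label{T2}
For given $n$ and $F$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $F$ is strictly decreasing and $G^{n-1}/F^{n-2}$ is nonincreasing.
\item[\rm(ii)] For every cone $C\subset\R^n$ as above and every $\lambda>0$, the map $K\mapsto\mu_{F_\lambda,K}$ is injective on $ps(C)$.
\end{enumerate}
If they hold, then $K_j\to K$ if and only if $\mu_{F,K_j}\to\mu_{F,K}$ weakly.
\end{theorem}

Negative powers satisfy (i), which answers the uniqueness question of \cite{Sch26}. The proof derives the strict monotonicity of $F$ from the case $\lambda=1$ alone. Hence in the plane, uniqueness for all cones holds precisely for the strictly decreasing $F$. For $n\ge3$ monotonicity does not suffice. If $F(r)=r^{-1}+r^{-6}$, then $G^{n-1}/F^{n-2}$ has a positive derivative at $r=1$, so uniqueness fails for some cone and some function $r^{-\lambda}+r^{-6\lambda}$.

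\section{Proof of Theorem \ref{T1}}\label{sec3}

We first collect some tools. For $K\in ps(C)$, $v\in\Omega_C$ and $u\in\Omega^*$ we have
\begin{equation}\label{supp}
\rho_K(v)\ge\frac{\overline h_K(u)}{|\langle v,u\rangle|},
\end{equation}
with equality if and only if $u$ is an outer normal vector at $\rho_K(v)v$. The number $r_C(v):=\min_{u\in\Omega^*}|\langle v,u\rangle|$ is the distance of $v$ from ${\rm bd}\,C$. Since $\sigma(\{r_C\le\varepsilon\})=O(\varepsilon)$, the function $\log r_C$ is integrable on $\Omega_C$. From $\overline h_K\le b(K)$ we get
\begin{equation}\label{bounds}
b(K)=\inf\rho_K\le\rho_K(v)\le b(K)/r_C(v).
\end{equation}

Let $p_K$ be the extension of $1/\rho_K$ to ${\rm int}\,C$ that is homogeneous of degree one. The functions $p_K$ are exactly the positive concave functions on ${\rm int}\,C$ with this homogeneity, and $K={\rm cl}\,\{p_K\ge1\}$. Where $p_K$ is differentiable, $\alpha_K=-\nabla p_K/|\nabla p_K|$.

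\begin{lemma}\label{L1}
If $K_j\to K$, then $b(K_j)\to b(K)$, $\alpha_{K_j}\to\alpha_K$ almost everywhere, and $\mu_{F,K_j}\to\mu_{F,K}$ weakly. A sequence in $ps(C)$ on which $b$ is bounded away from $0$ and $\infty$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We use the convergence theorems for concave functions in \cite[Thms.~10.8, 10.9, 24.5]{Roc70}. With (\ref{bounds}), they give the last assertion. They also show that $K_j\to K$ implies $p_{K_j}\to p_K$ locally uniformly and $\nabla p_{K_j}\to\nabla p_K$ almost everywhere. By (\ref{bounds}), $\limsup b(K_j)\le b(K)$. If $x$ is a limit of points $x_j\in K_j$ along a subsequence, then $p_K(x+y)=\lim p_{K_j}(x_j+y)\ge1$ for all $y\in{\rm int}\,C$, so $x\in K$. Hence $b(K_j)\to b(K)$. Dominated convergence now gives the weak convergence.
\end{proof}

For $v_0,v_1\in\Omega_C$, let $[v_0,v_1]_t\in\Omega_C$, $0\le t\le1$, be the shortest arc from $v_0$ to $v_1$, run through with constant speed. For $u\in\Omega^*$, the function $|\langle\cdot,u\rangle|$ is positive on this arc and has the form $a\cos(\vartheta-\vartheta_0)$ in the arc length $\vartheta$. Therefore
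\begin{equation}\label{arc}
|\langle\cdot,u\rangle|\mbox{ is concave on the arc},\qquad \frac{\D^2}{\D\vartheta^2}\big(-\log|\langle\cdot,u\rangle|\big)\ge1.
\end{equation}

We use the following case of a theorem of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite[Sects.~5, 6]{CMS01}; for $n=2$ it is contained in \cite{McC97}. Let $f_0,f_1\ge0$ be functions on $\Omega_C$ with the same finite positive integral. There is a map $T$ with $T_\sharp(f_0\sigma)=f_1\sigma$ such that the image of $f_0\sigma$ under $v\mapsto[v,T(v)]_t$ has a density $f_t$, and
\begin{equation}\label{disp}
\int_{\Omega_C} U(f_t)\,\D\sigma\le(1-t)\int_{\Omega_C} U(f_0)\,\D\sigma+t\int_{\Omega_C} U(f_1)\,\D\sigma.
\end{equation}
Here $U:[0,\infty)\to\R$ is any continuous convex function with $U(0)=0$ for which $\lambda\mapsto\lambda^{n-1}U(\lambda^{1-n})$ is convex and nonincreasing. Taking $U(x)=x\log x$ and using Jensen's inequality, one obtains
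\begin{equation}\label{BM}
\sigma(A_t)\ge\sigma(A_0)^{1-t}\sigma(A_1)^t
\end{equation}
for Borel sets in $\Omega_C$ such that $[v_0,v_1]_t\in A_t$ whenever $v_0\in A_0$, $v_1\in A_1$.

\begin{lemma}\label{L2}
The function $V_K(t):=\sigma(\{\log\rho_K\le t\})$ is continuous. We have $|\mu_{F,K}|\to0$ as $b(K)\to\infty$. There are $c>0$ and $\kappa>1$, depending only on $C$, such that
$$|\mu_{F,K}|\ge c\,\big(G(\kappa b(K))-G(\kappa^2b(K))\big).$$
\end{lemma}

\begin{proof}
Put $b=b(K)$ and $V=V_{K/b}$. By (\ref{supp}) and (\ref{arc}), $\log\rho_K$ is convex along arcs, so $V$ is log-concave by (\ref{BM}). The set $\{\rho_K\le be^\varepsilon\}$ lies in the cap of radius $\arccos e^{-\varepsilon}$ about the direction of the point of $K$ nearest to $o$. Thus $V(\varepsilon)\to0$ as $\varepsilon\to0$, uniformly in $K$. It follows that $V$ is absolutely continuous and
$$|\mu_{F,K}|=\int_0^\infty F(be^t)V'(t)\,\D t.$$
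By Lemma \ref{L1} and Fatou's lemma, $V(\varepsilon)\ge c_\varepsilon>0$ for $\varepsilon>0$, with $c_\varepsilon$ independent of $K$. For $t\ge2\varepsilon$, log-concavity gives
$$V'(t)\le\varepsilon^{-1}\sigma(\Omega_C)\log(\sigma(\Omega_C)/c_\varepsilon)=:c'_\varepsilon.$$
Hence $|\mu_{F,K}|\le V(2\varepsilon)\sup_{[1,\infty)}F+c_\varepsilon'G(b)$ for $b\ge1$, which yields the second assertion.

Now fix $\varepsilon$ and, by (\ref{bounds}), a number $t_0$ such that $V(2\varepsilon)\le\sigma(\Omega_C)/4$ and $V(t_0)\ge\sigma(\Omega_C)/2$ for all $K$. Log-concavity gives $V'\ge c_\varepsilon t_0^{-1}\log2$ almost everywhere on $[\varepsilon,2\varepsilon]$. The last assertion follows with $\kappa=e^\varepsilon$.
\end{proof}

Lemmas \ref{L1} and \ref{L2} have the following consequence.
\begin{itemize}
\item[(A)] If $\mu_{F,K_j}\to\mu\ne0$ weakly and $b(K_j)\not\to0$, then a subsequence of $(K_j)$ converges to some $K$ with $\mu_{F,K}=\mu$.
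\end{itemize}
From (\ref{bounds}), with dominated convergence or Fatou's lemma, we obtain a complement.
\begin{itemize}
\item[(B)] If $F(0+)\in[0,\infty]$ exists and $b(K_j)\to0$, then $|\mu_{F,K_j}|\to F(0+)\sigma(\Omega_C)$.
\end{itemize}

Next we consider discrete measures. Let $u_1,\dots,u_N\in\Omega^*$ be distinct. For $h\in[0,\infty)^N\setminus\{0\}$, the pseudo-cone
$$P(h):=\{x\in C:|\langle x,u_i\rangle|\ge h_i\mbox{ for all }i\}$$
has the radial function $\max_ih_i/|\langle v,u_i\rangle|$. Let $\omega_i(h)$ be the open set of all $v\in\Omega_C$ for which only the index $i$ attains this maximum. These sets cover almost all of $\Omega_C$, hence
$$\mu_{F,P(h)}=\sum_i m_i(h)\delta_{u_i},\qquad m_i(h):=\int_{\omega_i(h)}F\Big(\frac{h_i}{|\langle v,u_i\rangle|}\Big)\D v.$$
The function $m_i$ is continuous, vanishes for $h_i=0$, and is nonincreasing in each $h_j$ with $j\ne i$. If $\mu_{F,K}$ is concentrated on $\{u_1,\dots,u_N\}$, then (\ref{supp}) shows that $K=P(h)$ with $h_i=\overline h_K(u_i)$. For the functional
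$$J(K):=\int_{\Omega_C}G(\rho_K(v))\,\D v=\int_KF(|x|)|x|^{-n}\,\D x,$$
differentiation under the first integral gives
\begin{equation}\label{grad}
h_i\frac{\partial}{\partial h_i}J(P(h))=-m_i(h)\qquad\mbox{on }(0,\infty)^N.
\end{equation}

\begin{lemma}\label{L3}
Let $\mu=\sum_i\mu_i\delta_{u_i}$ with all $\mu_i>0$. Let $\ell$ be a positive continuous function on $[0,\infty)^N\setminus\{0\}$, homogeneous of degree one. Suppose that $\ell(h)=1$ and $\mu_{F,P(h)}=\lambda\mu$ imply $\lambda\ge1$. Then $\mu=\mu_{F,P(h)}$ for some $h$ with $\ell(h)\ge1$.
\end{lemma}

\begin{proof}
We adapt the fixed point map of Nash \cite{Nas51}. For $a$ in the standard simplex $\Sigma\subset\R^N$ and $t\ge1$, put
$$h:=\frac{ta}{\ell(a)},\qquad M:=\sum_im_i(h),\qquad e_i:=\Big(\frac{\mu_i}{|\mu|}-\frac{m_i(h)}{M}\Big)_+.$$
Since $b(P(h))\ge\max_ih_i$, Lemma \ref{L2} yields $t_1>1$ such that $M<|\mu|$ whenever $t=t_1$. Let $t'$ be the point of $[1,t_1]$ nearest to $t+M-|\mu|$. By Brouwer's theorem, the map
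$$(a,t)\mapsto\Big(\frac{a+e}{1+\sum_ie_i},\,t'\Big)$$
has a fixed point in $\Sigma\times[1,t_1]$. There $e=a\sum_ie_i$. If $e\ne0$, then $e_i>0$ whenever $a_i>0$, and also whenever $a_i=0$, because then $m_i(h)=0$. But the numbers $\mu_i/|\mu|-m_i(h)/M$ have sum zero. Thus $e=0$, that is, $\mu_{F,P(h)}=\lambda\mu$ with $\lambda=M/|\mu|$. If $\lambda>1$ then $t=t_1$, and if $\lambda<1$ then $t=1$. Both cases are excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) The second assertion holds by definition. For the first, let $0\ne\mu\le\lambda\mu_{F,L}$ with $\lambda<1$. We have to show that $\mu$ is $F$-radial. Write $\mu=\theta\mu_{F,L}$ with a Borel function $0\le\theta\le\lambda$.

Choose a dense sequence $(v_j)$ of points of $\Omega_C$ where $\alpha_L$ is defined. For given $j$, let $u_1,\dots,u_N$ be the distinct vectors among $\alpha_L(v_1),\dots,\alpha_L(v_j)$. Put $k_i:=\overline h_L(u_i)>0$ and $L_j:=P(k)$. By (\ref{supp}), $\rho_{L_j}=\rho_L$ at $v_1,\dots,v_j$, and each $\omega_i(k)$ contains one of these points. Hence $L_j\to L$ and $m_i(k)>0$. Let $\mu_j$ be the image under $\alpha_{L_j}$ of the measure with density $\max\{\theta\circ\alpha_L,\lambda/j\}\,F\circ\rho_{L_j}$. Then $\mu_j\to\mu$ weakly by Lemma \ref{L1}, and
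$$0<\mu_j(\{u_i\})\le\lambda m_i(k).$$

Let $\ell(h):=\max_ih_i/k_i$. If $\ell(h)=1$, then $m_i(h)\ge m_i(k)>\mu_j(\{u_i\})$ for an index $i$ with $h_i=k_i$. So Lemma \ref{L3} gives $K_j=P(h)$ with $\mu_{F,K_j}=\mu_j$, and necessarily $\ell(h)>1$. By (A), it remains to rule out that $b(K_j)\to0$.

Suppose that $b(K_j)\to0$. Suppressing the index $j$, put
$$k_i':=\max\{h_i,k_i\},\qquad P_t:=P((1-t)k+tk'),\qquad \Phi(t):=J(P_t).$$
By (\ref{bounds}), both $P_0=L_j$ and $P_1=K_j\cap L_j$ tend to $L$ as $j\to\infty$. There are indices with $k_i'>k_i$, and for each of them $m_i(k')\le m_i(h)\le\lambda m_i(k)$. Thus (\ref{grad}) gives $\Phi'(0)<0$ and
\begin{equation}\label{contra}
|\Phi'(1)|=\sum_i\frac{k_i'-k_i}{k_i'}\,m_i(k')\le\lambda\sum_i\frac{k_i'-k_i}{k_i}\,m_i(k)=\lambda|\Phi'(0)|.
\end{equation}

Fix $\vartheta\in(\sqrt\lambda,1)$, let $w(x):=F(|x|)|x|^{-n}$, and let $B^n$ be the unit ball. Since $b(L_j)\to b(L)$, there are $r_0>b(L)$ and $w_0>0$ such that $\vartheta w_0\le w\le w_0$ on $L_j\cap r_0B^n$ for large $j$. We have
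$$\Phi(t)=\int_{P_t\cap r_0B^n}w(x)\,\D x+\int_{r_0}^\infty V_{P_t}(\log r)F(r)\,\frac{\D r}{r}.$$
Let $\phi(t)$ be the volume of $P_t\cap r_0B^n$, or one of the functions $V_{P_t}(\log r)$ with $r\ge r_0$. Each $\phi$ is nonincreasing and log-concave, by the Brunn--Minkowski inequality or by (\ref{arc}) and (\ref{BM}). The volumes for $t=0$ and $t=1$ have the same positive limit as $j\to\infty$. The distribution functions $V_{P_0}$ and $V_{P_1}$ converge to $V_L$, uniformly since $V_L$ is continuous, and $V_L(\log r_0)>0$. Hence for large $j$ all the functions $\phi$ satisfy $\phi(1)\ge\vartheta\phi(0)>0$. From $\phi(t)\phi(1-t)\ge\phi(0)\phi(1)$ we get
$$\phi(1-t)-\phi(1)\ge\frac{\phi(1)}{\phi(t)}\big(\phi(0)-\phi(t)\big)\ge\vartheta\big(\phi(0)-\phi(t)\big).$$
As the sets $P_t$ decrease with $t$, it follows that $\Phi(1-t)-\Phi(1)\ge\vartheta^2(\Phi(0)-\Phi(t))$. Thus $|\Phi'(1)|\ge\vartheta^2|\Phi'(0)|$, contradicting (\ref{contra}).

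(b) Suppose that $\mu\ne0$ and that, for some $b_0>0$,
\begin{equation}\label{level}
|\mu|\le|\mu_{F,K}|\quad\mbox{for all $K$ with }b(K)=b_0.
\end{equation}
Approximate $\mu$ weakly by discrete measures of the same mass, and apply Lemma \ref{L3} with $\ell(h)=b(P(h))/b_0$. Then (A) shows that $\mu$ is $F$-radial. With $c,\kappa$ from Lemma \ref{L2} and an integer $l$ with $\kappa^l\ge2$, we have $\sup_b(G(\kappa b)-G(\kappa^2b))\ge\Delta/l$. So (\ref{level}) can be satisfied whenever $|\mu|<c\Delta/l$. This proves the lower bound and the sufficiency of $\Delta=\infty$.

Now let $\Delta<\infty$, fix $u_1\ne u_2$, and suppose that $\mu_{F,K}=m(\delta_{u_1}+\delta_{u_2})$. Then $K=P(h)$, say with $h_1\le h_2$. On $\omega_1(h)$ we have $|\langle v,u_1\rangle|<|\langle v,u_2\rangle|$, so $x=|\langle v,u_1\rangle|$ is at most the cosine of half the angle between $u_1$ and $u_2$. In this range, the distribution of $x$ under $\sigma$ has a density bounded by a constant $c'$. Hence
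$$m\le c'\int_0^1F(h_1/x)\,\D x\le c'\sum_{i\ge0}2^{-i}\big(G(2^ih_1)-G(2^{i+1}h_1)\big)\le2c'\Delta,$$
and large $m$ do not occur.

(c) The condition is clearly necessary. If it holds, then (B) gives (\ref{level}) for small $b_0$.

(d) Here $F$ is bounded, so $0<m^*(\varphi)<\infty$. Let $m\uparrow m^*(\varphi)$ in (a). By (B) and (A), the limit measure is $F$-radial.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec4}

The use of displacement convexity is suggested by \cite{San16,HS}. For the relation between pseudo-cones and measure transport, see also \cite{Sch25}. We write
$$d:=n-1,\quad f(t):=F(e^t),\quad g(t):=G(e^t),\quad \chi:=gf^{-(d-1)/d}.$$
Then $g'=-f$, and (i) says that $f$ is strictly decreasing and $\chi$ is nonincreasing.

\medskip
\noindent{\em Proof that} (i) {\em implies} (ii). Condition (i) is inherited by $F_\lambda$, so we take $\lambda=1$. Let $\mu_{F,K_0}=\mu_{F,K_1}=\mu$. For some $r_1<\min\{b(K_0),b(K_1)\}$, replace $G$ on $(0,r_1]$ by $G(r_1)(r/r_1)^{-F(r_1)/G(r_1)}$. This preserves (i) and $\mu$. We may thus assume that $f$ maps $\R$ onto $(0,\infty)$. The function
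$$U(x):=\sup_{\tau\in\R}\,(-x\tau-g(\tau)),\qquad x\ge0,$$
is finite, convex and continuous, with $U(0)=0$, and
\begin{equation}\label{young}
g(\tau)\ge-x\tau-U(x),\quad\mbox{with equality for }x=f(\tau).
\end{equation}
We have $U'(f(\tau))=-\tau$. So the derivative of $\lambda\mapsto\lambda^dU(\lambda^{-d})$ at $\lambda=f(\tau)^{-1/d}$ equals $-d\chi(\tau)$. It is negative and nondecreasing in $\lambda$, hence (\ref{disp}) applies to $U$.

For $i=0,1$, put $h_i:=\overline h_{K_i}$, $\tau_i:=\log\rho_{K_i}$ and $f_i:=f\circ\tau_i$. The functions $f_i$ are bounded and have integral $|\mu|$. By (\ref{supp}) and (\ref{bounds}), $\tau_i$ and $\log h_i\circ\alpha_{K_i}$ are $\sigma$-integrable. In particular, $z:=\log h_1-\log h_0$ is $\mu$-integrable. Let $T$ and $f_t$ be as in (\ref{disp}), and put
$$W:=\frac12\int_{\Omega_C}\angle(v,T(v))^2f_0(v)\,\D v.$$

For $k>0$ let $\widetilde h_1:=\max\{h_1,e^{-k}h_0\}$ and $\widetilde\tau_1:=\max\{\tau_1,\tau_0-k\}$. For $0<t<1$ define
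$$\tau_t(v):=\sup_{u\in\Omega^*}\log\frac{h_0(u)^{1-t}\,\widetilde h_1(u)^t}{|\langle v,u\rangle|}.$$
This function is finite and bounded below. By (\ref{supp}) and (\ref{arc}),
$$\tau_t([v_0,v_1]_t)\le(1-t)\tau_0(v_0)+t\widetilde\tau_1(v_1)-\tfrac12t(1-t)\angle(v_0,v_1)^2.$$
With $\varepsilon_k:=\int(\widetilde\tau_1-\tau_1)f_1\,\D\sigma$, we obtain from (\ref{young}) and (\ref{disp}) that
\begin{align*}
\int g(\tau_t)\,\D\sigma&\ge-\int\tau_tf_t\,\D\sigma-\int U(f_t)\,\D\sigma\\
&\ge(1-t)J(K_0)+tJ(K_1)-t\varepsilon_k+t(1-t)W.
\end{align*}

On the other hand, choosing $u=\alpha_{K_0}(v)$ shows that $\tau_t\ge\tau_0+t\zeta$ almost everywhere, where $\zeta:=\max\{z\circ\alpha_{K_0},-k\}$. Since $g$ is convex and decreasing, the quotients $(g(\tau_0+t\zeta)-g(\tau_0))/t$ decrease to $-\zeta f_0$ as $t\downarrow0$, and they do not exceed the bounded function $g(\tau_0-k)$. Therefore
$$\limsup_{t\downarrow0}\frac1t\Big(\int g(\tau_t)\,\D\sigma-J(K_0)\Big)\le-\int\zeta f_0\,\D\sigma\le-\int z\,\D\mu.$$
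We combine the two estimates and let $k\to\infty$, so that $\varepsilon_k\to0$. This gives
$$J(K_1)-J(K_0)+W\le-\int z\,\D\mu.$$
Interchanging $K_0$ and $K_1$ gives $J(K_0)-J(K_1)\le\int z\,\D\mu$. Hence $W=0$, so $f_0=f_1$ almost everywhere. As $f$ is injective, $K_0=K_1$.

For the last assertion of the theorem, one direction is in Lemma \ref{L1}. Conversely, let $\mu_{F,K_j}\to\mu_{F,K}$ weakly. Since $|\mu_{F,K}|<F(0+)\sigma(\Omega_C)$, it follows from (B) that $b(K_j)$ stays away from $0$. By (A) and uniqueness, each subsequence of $(K_j)$ has a subsequence converging to $K$.

\medskip
\noindent{\em Proof that} (ii) {\em implies} (i). Consider the cone $C=\{(y,r)\in\R^d\times\R:|y|\le\kappa r\}$ with axis $e_n$, and put $\theta:=|y|/(\kappa r)$. The distribution of $\theta$ under $\sigma$ has a density proportional to
$$w_\kappa(\theta):=\theta^{d-1}(1+\kappa^2\theta^2)^{-n/2},\qquad0<\theta<1.$$
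For $b>0$ and $0<R\le1$, the pseudo-cone $K(b,R):=(C+(1-R)be_n)\cap\{r\ge b\}$ has distance $b$ from $o$ and the radial function
$$b\sqrt{1+\kappa^2\theta^2}\,\max\Big\{1,\frac{1-R}{1-\theta}\Big\}.$$
Its radial measure consists of an atom at $-e_n$, coming from $\theta<R$, and a uniformly distributed measure on the boundary of $\Omega^*$, coming from $\theta>R$.

For $R=1$ there is only the atom. By (ii), its mass is an injective continuous function of $b$. It tends to $0$ at infinity, so it is strictly decreasing. This mass is a fixed multiple of an average of $F$ over $[b,b\sqrt{1+\kappa^2}]$. Letting $\kappa\to0$, we see that $F$ is nonincreasing and is constant on no interval. This settles the case $n=2$.

Let $d\ge2$, and suppose that $\chi(t_2)<\chi(t_3)$ for some $t_2<t_3$. The positive function $g^{-1/(d-1)}$ has the derivative $\chi^{-d/(d-1)}/(d-1)$, so $\chi$ is unbounded near $-\infty$. Choose $t_1<t_2$ with $\chi(t_1)>\chi(t_2)$. Take $\kappa=1/\lambda$ and $b=e^{t/\lambda}$, and put $\varepsilon_\lambda(\theta):=\frac\lambda2\log(1+\kappa^2\theta^2)\le1/\lambda$. Up to factors independent of $t$ and $R$, the two parts of $\mu_{F_\lambda,K(b,R)}$ have the masses
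\begin{align*}
A_\lambda(t,R)&=\int_0^Rf(t+\varepsilon_\lambda(\theta))\,w_\kappa(\theta)\,\D\theta,\\
B_\lambda(t,R)&=\lambda\int_R^1f\Big(t+\varepsilon_\lambda(\theta)+\lambda\log\frac{1-R}{1-\theta}\Big)w_\kappa(\theta)\,\D\theta.
\end{align*}
In $B_\lambda$ we substitute $x=\lambda\log\frac{1-R}{1-\theta}$, so that $\lambda\,\D\theta=(1-\theta)\,\D x$. By dominated convergence, as $\lambda\to\infty$,
$$A_\lambda(t,R)\to f(t)R^d/d,\qquad B_\lambda(t,R)\to g(t)R^{d-1}(1-R),$$
locally uniformly on $\R\times(0,1)$.

Fix $a>0$ so small that $R(t):=af(t)^{-1/d}<1$ on $[t_1,t_3]$ and that $\chi(t)(1-R(t))$ is smaller at $t_2$ than at $t_1$ and $t_3$. The function $A_\lambda$ is strictly increasing in $R$. So for large $\lambda$ the equation $A_\lambda(t,R)=a^d/d$ has a continuous solution $R_\lambda(t)$ on $[t_1,t_3]$, and $R_\lambda(t)\to R(t)$. Hence
$$B_\lambda(t,R_\lambda(t))\to a^{d-1}\chi(t)(1-R(t)).$$
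For large $\lambda$, the left side is a continuous function of $t$ which is not monotone, so it takes some value twice. This gives two different pseudo-cones with the same $F_\lambda$-radial measure, contradicting (ii). \qed

\section{Stability for negative exponents}\label{sec5}

From now on, $q<0$, $s:=|q|$ and $F(r)=r^q/n$. We put
$$\nu_K:=\tfrac1n\rho_K^q\,\sigma,\qquad \mu_K:=(\alpha_K)_\sharp\nu_K=\widetilde C_q(K,\cdot).$$
Thus $\mu_K$ is the $q$th dual curvature measure, and $|\mu_K|=|\nu_K|=\widetilde V_q(K)$ is the $q$th dual volume. Li, Ye and Zhu \cite{LYZ24} defined these for pseudo-cones and obtained existence, for negative $q$, for measures with compact support in $\Omega_{C^\circ}$. Schneider \cite{Sch26} removed this restriction. The uniqueness results of Ai, Yang and Ye \cite{AYY} on the $L_p$ dual Minkowski problem assume $p\le q$, whereas here $p=0>q$.

By Theorems \ref{T1} and \ref{T2}, $K\mapsto\mu_K$ is a bijection from $ps(C)$ onto the nonzero finite measures on $\Omega^*$. We now estimate its inverse. Let $\|\cdot\|$ be the total variation norm. Then
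$$\|\nu_K-\nu_L\|=\frac1n\int_{\Omega_C}|\rho_K^q-\rho_L^q|\,\D\sigma=\frac{|q|}{n}\int_{K\triangle L}|x|^{q-n}\,\D x$$
is the symmetric difference metric belonging to $\widetilde V_q$. We also use the Hellinger distance $H$ of two finite measures, that is, the $L^2$ distance of the square roots of their densities with respect to a dominating measure. Neither distance increases if both measures are pushed forward by the same map, or if the same measure is added to both.

\begin{theorem}\label{T3}
Let $q<0$ and
$$\gamma:=\frac12\bigg(1+\frac1{\sqrt{1+|q|}}\bigg).$$
There is a constant $c_q$, depending only on $q$, such that for all $K,L\in ps(C)$,
\begin{equation}\label{TV}
\|\nu_K-\nu_L\|\le c_q\big(\widetilde V_q(K)+\widetilde V_q(L)\big)^{1-\gamma}\,\big\|\widetilde C_q(K,\cdot)-\widetilde C_q(L,\cdot)\big\|^\gamma
\end{equation}
and
\begin{equation}\label{Hell}
H(\nu_K,\nu_L)\le\max\{1,|q|\}\,H\big(\widetilde C_q(K,\cdot),\widetilde C_q(L,\cdot)\big).
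\end{equation}
The exponent $\gamma$ is optimal for every $n$, $C$ and $q$: there are $K\in ps(C)$, constants $c,c'>0$, and $L_\varepsilon\in ps(C)$ for all small $\varepsilon>0$, such that
\begin{equation}\label{sharp}
\|\nu_K-\nu_{L_\varepsilon}\|\ge c'\varepsilon,\qquad\|\mu_K-\mu_{L_\varepsilon}\|\le c\,\varepsilon^{1/\gamma}.
\end{equation}
\end{theorem}

We linearize the discrete problem and bound the inverse of the linearization by means of a Poincar\'e inequality. This general scheme is known from optimal transport, see \cite{KMT19,DM23}. Two lemmas are needed.

Let $u_1,\dots,u_N\in\Omega_{C^\circ}$ be distinct, and let ${\mathcal U}$ be the open set of all $h\in(0,\infty)^N$ with $m_i(h)>0$ for all $i$. For $h\in{\mathcal U}$ we have $h_i=\overline h_{P(h)}(u_i)$. Hence $m=(m_1,\dots,m_N)$ maps ${\mathcal U}$ bijectively onto $(0,\infty)^N$. Given $h\in{\mathcal U}$, put $M:=\sum_im_i(h)$. We regard vectors in $\R^N$ as functions on $\{1,\dots,N\}$, and write $\Prob$ and $\E$ for probability and expectation with the weights $m_i(h)/M$.

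\begin{lemma}\label{L4}
The map $m:{\mathcal U}\to(0,\infty)^N$ is a $C^1$ diffeomorphism. For $h\in{\mathcal U}$, define the linear operator $A$ on $\R^N$ by
$$(Az)_i:=\frac{\D}{\D t}\log m_i(he^{tz})\Big|_{t=0}.$$
Then $\E(yAz)=\cE(y,z)-s\,\E(yz)$, where $\cE(y,z)=\sum_{i<j}a_{ij}(y_i-y_j)(z_i-z_j)$ with $a_{ij}\ge0$. Moreover,
\begin{equation}\label{poin}
\cE(z,z)\ge(s+1)\big(\E z^2-(\E z)^2\big),
\end{equation}
\begin{equation}\label{L2est}
\E z^2\le\max\{1,s^{-2}\}\,\E(Az)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_i$ be the face of $P(h)$ with normal vector $u_i$. It is bounded and has dimension $n-1$. Radial projection gives
$$m_i(h)=\frac{h_i^q}{n}\int_{Q_i/h_i}|x|^{q-n}\,\Ha^{n-1}(\D x).$$
Here $Q_i/h_i$ is the part of the fixed convex body $C\cap\{\langle\cdot,u_i\rangle=-1\}$ where $|\langle x,u_j\rangle|\ge h_j/h_i$ for all $j\ne i$. We slice by the level sets of $\langle\cdot,u_j\rangle$. By Fubini's theorem and dominated convergence, the integral has a continuous partial derivative with respect to the parameter $h_j/h_i$, provided that $\Ha^{n-2}$-almost every point of $Q_i\cap Q_j$ lies in ${\rm int}\,C$ and in no third face $Q_l$.

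To check this, we may assume that $\dim(Q_i\cap Q_j)=n-2$. At a relative interior point $x$ of this set, the normal cone of $P(h)$ is two-dimensional. The normal vector of any facet through $x$ spans an extreme ray of it. So this cone is spanned by $u_i$ and $u_j$, and $x$ lies in no third $Q_l$. No nonzero vector of this cone is orthogonal to $x$, hence $x\notin{\rm bd}\,C$. Thus $m$ is of class $C^1$.

For $i\ne j$ put $a_{ij}:=-M^{-1}h_j\,\partial m_i/\partial h_j\ge0$. These numbers are symmetric by (\ref{grad}). Since $m_i$ is homogeneous of degree $-s$,
$$m_i\,(Az)_i=M\sum_{j\ne i}a_{ij}(z_i-z_j)-sm_iz_i,$$
which gives the formula for $\E(yAz)$.

The theorem of Borell \cite{Bor75} and Brascamp and Lieb \cite{BL76} says the following. If a measure $\nu$ on an open convex set has a density $w>0$ with $w^{-1/(n+s)}$ convex, then
$$\nu((1-t)B_0+tB_1)^{-1/s}\le(1-t)\nu(B_0)^{-1/s}+t\nu(B_1)^{-1/s}$$
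for convex subsets $B_0,B_1$ of finite positive measure. We apply it to $w(x)=|x|^{-n-s}$ on ${\rm int}\,C$. We have $M(h)=sJ(P(h))=\frac sn\int_{P(h)}w\,\D x$ and $P((1-t)h+th')\supseteq(1-t)P(h)+tP(h')$. So $M^{-1/s}$ is a convex function of $h$. Along the line $t\mapsto h(1+tz)$, formula (\ref{grad}) gives $M'=-s\sum_im_iz_i/(1+tz_i)$. At $t=0$ we get
$$M'/M=-s\,\E z,\qquad M''/M=-s\big(\E(zAz)-\E z^2\big).$$
Convexity means that $M''/M\le(1+1/s)(M'/M)^2$, and this is (\ref{poin}).

Thus $A$ is self-adjoint in $L^2(\Prob)$, equals $-s$ on the constants, and is at least $1$ on their orthogonal complement. This proves (\ref{L2est}), and the inverse function theorem completes the proof.
\end{proof}

The next lemma is the source of the exponent $\gamma$. We test with truncated powers, as in Moser's method, and use exactly the power for which the gain from (\ref{poin}) cancels the term $-s\,\E(yz)$.

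\begin{lemma}\label{L5}
With a constant $c$ depending only on $s$, all $z\in\R^N$ satisfy
$$\E|z|\le c\,(\E|Az|)^\gamma\,(\max|Az|)^{1-\gamma}.$$
\end{lemma}

\begin{proof}
All constants in this proof depend only on $s$. Put $r:=1/(1-\gamma)>2$ and $k:=r/2$. The identity $4\gamma(1-\gamma)=s/(s+1)$ is equivalent to
\begin{equation}\label{crit}
sk^2=(s+1)(2k-1).
\end{equation}
We first show that $\max|Ay|\le1$ implies
\begin{equation}\label{weak}
\Prob(|y|>T)\le c_0T^{-r}\qquad\mbox{for all }T>0.
\end{equation}
Let $\Theta(t):=t_+^k$ for $t\le T$ and $\Theta(t):=T^k+kT^{k-1}(t-T)$ for $t>T$. Let $\theta(t):=\int_0^t\Theta'(x)^2\,\D x$. By (\ref{crit}), $\theta(t)=\frac{s+1}{s}t_+^{r-1}$ for $t\le T$, and $\theta$ has slope $k^2T^{r-2}$ beyond $T$. Using (\ref{crit}) once more, we find
$$(s+1)\Theta(t)^2-st\theta(t)=k^2T^{r-2}(t-T)_+^2\qquad\mbox{for all }t\in\R.$$
The Cauchy--Schwarz inequality gives $(\Theta(a)-\Theta(b))^2\le(a-b)(\theta(a)-\theta(b))$, hence $\cE(\theta(y),y)\ge\cE(\Theta(y),\Theta(y))$. With (\ref{poin}) we obtain
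$$\E\,\theta(y)\ge\E(\theta(y)Ay)\ge k^2T^{r-2}\,\E(y-T)_+^2-(s+1)(\E\,\Theta(y))^2.$$
Let $S:=\E y_+^{r-1}$, which is finite. Then $\E\,\theta(y)\le\frac{s+1}sS$, and by (\ref{L2est}),
$$(\E\,\Theta(y))^2\le(\E y_+^{r/2})^2\le S\,\E y_+\le\max\{1,1/s\}\,S.$$
It follows that $T^r\,\Prob(y>2T)$ is at most a constant times $S$. So $\Prob(y>T)\le c_1ST^{-r}$ for all $T>0$. For any $T_0>0$, this gives
$$S\le T_0^{r-1}+(r-1)\int_{T_0}^\infty T^{r-2}\,\Prob(y>T)\,\D T\le T_0^{r-1}+\frac{(r-1)c_1}{T_0}\,S.$$
With $T_0=2(r-1)c_1$ we get $S\le2T_0^{r-1}$. The same argument applies to $-y$, and (\ref{weak}) follows.

Now let $z\ne0$ and $y:=A^{-1}({\rm sign}\,z)$. By (\ref{weak}), $\E(|y|-T)_+\le c_0T^{1-r}$, so
$$\E|z|=\E(yAz)\le T\,\E|Az|+c_0T^{1-r}\max|Az|.$$
The choice $T^r=\max|Az|/\E|Az|$ gives the assertion.
\end{proof}

\begin{proof}[Proof of \eqref{TV} and \eqref{Hell}]
First let $K=P(h^0)$ and $L=P(h^1)$ with $h^0,h^1\in{\mathcal U}$. By Lemma \ref{L4}, a smooth path $m(t)$ in $(0,\infty)^N$ from $m(h^0)$ to $m(h^1)$ lifts to a $C^1$ path $h(t)$ in ${\mathcal U}$. With $z:=\dot h/h$ we have $Az=\dot m/m$. The function $t\mapsto\rho_{P(h(t))}(v)^q$ is Lipschitz for each $v$, and its logarithmic derivative is $qz_i$ if $v\in\omega_i(h(t))$. Fubini's theorem and Minkowski's integral inequality give
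$$\|\nu_K-\nu_L\|\le s\int_0^1M\,\E|z|\,\D t,\qquad H(\nu_K,\nu_L)\le\frac s2\int_0^1(M\,\E z^2)^{1/2}\,\D t,$$
where $M$ and $\E$ refer to $h(t)$.

If $m(t)$ is affine, then
$$M\,\E|Az|=\|\mu_K-\mu_L\|,\qquad\max|Az|\le\frac1{\min\{t,1-t\}},\qquad M\le|\mu_K|+|\mu_L|.$$
Since $\min\{t,1-t\}^{\gamma-1}$ is integrable, Lemma \ref{L5} yields (\ref{TV}). If instead each $\sqrt{m_i(t)}$ is affine, then $M\,\E(Az)^2=4H(\mu_K,\mu_L)^2$, and (\ref{L2est}) yields (\ref{Hell}).

For general $K$ and $L$, choose Borel maps $T_j:\Omega^*\to\Omega_{C^\circ}$ with finite range and $|T_j(u)-u|\le1/j$. Push $\mu_K$ and $\mu_L$ forward by $T_j$, and add to both the uniform measure of mass $1/j$ on the range of $T_j$. This increases neither of the two distances. The resulting measures belong to pseudo-cones $K_j,L_j$ of the kind just treated. By Theorem \ref{T2}, $K_j\to K$ and $L_j\to L$, and both inequalities pass to the limit by Fatou's lemma.
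\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
We construct a perturbation that is of size $\varepsilon$ in the middle of the cone, while the measure changes only very near the boundary of $\Omega^*$.

Fix $u_0\in\Omega_{C^\circ}$, put $l:=-\langle\cdot,u_0\rangle$ and $D:=C\cap\{l=1\}$, and fix $e\in{\rm relint}\,D$. Write the points of $D$ as $y=xe+(1-x)w$, with $0\le x\le1$ and $w\in{\rm relbd}\,D$. For $p_0:=p_{C+e}$ we have $p_0(y)=x$, and $\nabla p_0(y)$ depends only on $w$.

A positive, concave, nondecreasing function $\phi$ on $(0,1]$ defines $K_\phi\in ps(C)$ by $p_{K_\phi}=l\,\phi(p_0/l)$. Almost everywhere on $D$,
$$\nabla p_{K_\phi}=(\phi-x\phi')\nabla l+\phi'\nabla p_0.$$
So the normal vector of $K_\phi$ is a function, the same for all $\phi$, of $w$ and
$$\pi_\phi(x):=\frac{\phi(x)}{\phi'(x)}-x\in[0,\infty].$$
It equals $u_0$ where $\phi'=0$. In the coordinates $(x,w)$, the measure $\nu_{K_\phi}$ is
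$$\phi(x)^s\,\psi(x,w)\,\D x\,\D w,\qquad\psi(x,w):=(1-x)^{n-2}|y|^{q-n},$$
where $\D w$ is a fixed nonzero finite measure on ${\rm relbd}\,D$. The function $\psi$ is bounded, and for $x\le1/2$ it is Lipschitz and bounded away from zero. Let $\Psi(x):=\int_x^1\int\psi(x',w)\,\D w\,\D x'$.

Put $a:=1/(s+2)$ and $\beta:=1+as<2$. Let $0<x_0\le1/4$, to be fixed at the end. Constants below depend neither on $x_0$ nor on $\varepsilon$. Define
$$K:=K_\phi,\qquad\phi(x):=\min\{1,(x/x_0)^a\}.$$
At the points $\xi=\xi(t):=x_0e^{-t}$, $t>0$, we have
\begin{equation}\label{match}
\pi_\phi=(s+1)\xi(t),\qquad\phi^s\,|\D\xi|=x_0e^{-\beta t}\,\D t.
\end{equation}

We look for a second profile with the same right sides in (\ref{match}). Consider the system
$$\dot X=1-e^{-X-sY},\qquad\dot Y=a-\frac{e^{-sY}}{e^X+s+1},$$
with $X(0)=\varepsilon$ and $e^{sY(0)}=\Psi(x_0)/\Psi(x_0e^\varepsilon)$. For small $\varepsilon$, the value $Y(0)$ lies between two positive constant multiples of $x_0\varepsilon$. The origin is an equilibrium, with linearization
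$$\begin{pmatrix}1&s\\a^2&as\end{pmatrix}.$$
This matrix has trace $\beta$ and determinant $as(1-a)=\beta^2\gamma(1-\gamma)$. Its eigenvalues are therefore $\beta\gamma>\beta(1-\gamma)$. In a Euclidean norm for which the eigenvectors are orthogonal, $Z=(X,Y)$ satisfies $\frac{\D}{\D t}|Z|\le\beta\gamma|Z|+c|Z|^2$ near the origin. Define $T$ by $\varepsilon e^{\beta\gamma T}=c_*$, where $c_*>0$ is a sufficiently small constant and $\varepsilon<c_*$. Integrating the differential inequality, we get
\begin{equation}\label{growth}
|X(t)|+|Y(t)|\le c\,\varepsilon e^{\beta\gamma t}\le\log2\qquad\mbox{for }0\le t\le T.
\end{equation}

Put $x(t):=\xi(t)e^{X(t)}\le1/2$. Then $\dot x=-\xi e^{-sY}<0$, and we can define $\widetilde\phi(x(t)):=e^{-at+Y(t)}$. The system gives
$$\pi_{\widetilde\phi}(x(t))=(s+1)\xi(t),\qquad\widetilde\phi^{\,s}\,|\D x|=x_0e^{-\beta t}\,\D t,$$
as desired. The function $\widetilde\phi$ is increasing. It is concave, because $\pi_{\widetilde\phi}$ increases with $x$ and has the derivative $-\widetilde\phi\,\widetilde\phi''/(\widetilde\phi')^2$. Extend it by a constant to the right of $x(0)$, and by its tangent to the left of $x(T)$. This tangent vanishes at $-(s+1)\xi(T)<0$, so $L:=K_{\widetilde\phi}$ is well defined. Comparing the densities on $\{x\ge1/2\}$, we find
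\begin{equation}\label{lower}
\|\nu_K-\nu_L\|\ge(e^{sY(0)}-1)\Psi(1/2)\ge c_2x_0\varepsilon
\end{equation}
with $c_2>0$.

By the choice of $Y(0)$, the measures $\mu_K$ and $\mu_L$ have the same atom $m_0\delta_{u_0}$. Write
$$\mu_K=m_0\delta_{u_0}+\mu_K'+\mu_K'',\qquad\mu_L=m_0\delta_{u_0}+\mu_L'+\mu_L'',$$
where $\mu_K',\mu_L'$ come from $0<t<T$, and $\mu_K'',\mu_L''$ come from $x<\xi(T)$ and $x<x(T)$, respectively. By (\ref{growth}),
$$|\mu_K''|+|\mu_L''|\le c\,e^{-\beta T}\le c\,\varepsilon^{1/\gamma}.$$
The measures $\mu_K'$ and $\mu_L'$ are the images, under one and the same map of $(t,w)$, of the measures with densities $x_0e^{-\beta t}\psi(\xi(t),w)$ and $x_0e^{-\beta t}\psi(x(t),w)$. Hence
$$H(\mu_K',\mu_L')^2\le c\int_0^Tx_0e^{-\beta t}\big(\xi(t)X(t)\big)^2\D t\le c\,x_0^3\varepsilon^2,$$
by (\ref{growth}) and since $2\beta\gamma-\beta<2$.

By Theorem \ref{T1}, there is $L_\varepsilon\in ps(C)$ with $\mu_{L_\varepsilon}=m_0\delta_{u_0}+\mu_K'+\mu_L''$. It satisfies the second inequality of (\ref{sharp}). All total masses involved are bounded, so the Cauchy--Schwarz inequality and (\ref{Hell}) give
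$$\|\nu_L-\nu_{L_\varepsilon}\|\le c\,H(\nu_L,\nu_{L_\varepsilon})\le c\,H(\mu_L',\mu_K')\le c_3x_0^{3/2}\varepsilon.$$
Now fix $x_0$ with $c_3\sqrt{x_0}\le c_2/2$. Then (\ref{lower}) gives $\|\nu_K-\nu_{L_\varepsilon}\|\ge c_2x_0\varepsilon/2$. Theorem \ref{T3} is proved.
\end{proof}

Two finer questions are not decided here. Outside the cases (c) and (d) of Theorem \ref{T1}, we do not know in general whether the critical mass itself is attained; those cases show that either answer can occur. Also, for $n\ge3$ Theorem \ref{T2} characterizes uniqueness for the whole family $(F_\lambda)$, but not for a single function $F$.

\begin{thebibliography}{99}

\bibitem{AYY} Ai, W., Yang, Y., Ye, D., The $L_p$ dual Minkowski problem for unbounded closed convex sets. arXiv:2404.09804.

\bibitem{BR} Bonnet, G., Rubinstein, Y.A., Quantitative stability and numerical resolution of the moment measure problem. arXiv:2604.09914.

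\bibitem{Bor75} Borell, C., Convex set functions in $d$-space. {\em Period. Math. Hungar.} {\bf 6} (1975), 111--136.

\bibitem{BL76} Brascamp, H.J., Lieb, E.H., On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\em J. Funct. Anal.} {\bf 22} (1976), 366--389.

\bibitem{CK15} Cordero-Erausquin, D., Klartag, B., Moment measures. {\em J. Funct. Anal.} {\bf 268} (2015), 3834--3866.

\bibitem{CMS01} Cordero-Erausquin, D., McCann, R.J., Schmuckenschl\"ager, M., A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. {\em Invent. Math.} {\bf 146} (2001), 219--257.

\bibitem{DM23} Delalande, A., M\'erigot, Q., Quantitative stability of optimal transport maps under variations of the target measure. {\em Duke Math. J.} {\bf 172} (2023), 3321--3357.

\bibitem{HLYZ16} Huang, Y., Lutwak, E., Yang, D., Zhang, G., Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems. {\em Acta Math.} {\bf 216} (2016), 325--388.

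\bibitem{HS} Huynh, K., Santambrogio, F., $q$-moment measures and applications: a new approach via optimal transport. arXiv:2008.09362.

\bibitem{KMT19} Kitagawa, J., M\'erigot, Q., Thibert, B., Convergence of a Newton algorithm for semi-discrete optimal transport. {\em J. Eur. Math. Soc.} {\bf 21} (2019), 2603--2651.

\bibitem{Kla} Klartag, B., Affine hemispheres of elliptic type. arXiv:1508.00474.

\bibitem{LYZ24} Li, N., Ye, D., Zhu, B., The dual Minkowski problem for unbounded closed convex sets. {\em Math. Ann.} {\bf 388} (2024), 2001--2039.

\bibitem{MR} Machado, J.M., Ramos, J.P.G., Quantitative stability for the Brascamp--Lieb inequality and moment measures. arXiv:2511.22636.

\bibitem{McC97} McCann, R.J., A convexity principle for interacting gases. {\em Adv. Math.} {\bf 128} (1997), 153--179.

\bibitem{Nas51} Nash, J., Non-cooperative games. {\em Ann. of Math.} {\bf 54} (1951), 286--295.

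\bibitem{Roc70} Rockafellar, R.T., {\em Convex Analysis.} Princeton University Press, Princeton, 1970.

\bibitem{San16} Santambrogio, F., Dealing with moment measures via entropy and optimal transport. {\em J. Funct. Anal.} {\bf 271} (2016), 418--436.

\bibitem{Sch14} Schneider, R., {\em Convex Bodies: The Brunn--Minkowski Theory.} 2nd edn., Cambridge University Press, Cambridge, 2014.

\bibitem{Sch25} Schneider, R., Pseudo-cones and measure transport. arXiv:2501.19263.

\bibitem{Sch26} Schneider, R., Radial measures of pseudo-cones. arXiv:2601.06594.

\bibitem{Zha17} Zhao, Y., The dual Minkowski problem for negative indices. {\em Calc. Var. Partial Differential Equations} {\bf 56} (2017), Art.~18.

\bibitem{ZXY} Zhu, B., Xing, S., Ye, D., The dual Orlicz--Minkowski problem. arXiv:1703.06976.

\end{thebibliography}

\end{document}
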